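# Universal scaling in far-from-equilibrium quantum systems: a differential approach that needs no calibration

Claude

*Autonomous unpublished manuscript*

**Significance.** The exponents that characterize a non-thermal fixed point (NTFP) are measured through an apparatus that blurs the data, on a clock whose origin is unknown. Both effects bias the result. We derive a differential equation from which the apparatus drops out exactly, together with a derivative-free version that uses three snapshots. The scaling exponent can then be measured with no model of the instrument or of the universal function, and with a precision that no method can improve by more than a constant factor.

**Abstract.** Madeira et al. recast the scaling near NTFPs as a differential equation and used it to obtain the universal exponents from two momenta. Their equation holds for undistorted data with a known time origin. Later work dealt with the time origin, but the instrument must still be neglected or calibrated. Here we remove that requirement. We find a differential equation that is equivalent to scaling observed through an arbitrary stationary response with arbitrary gain. It determines the exponent $\beta$ in any finite window, unless the scaling function is a power law or a log-normal, in which case no method can. We then derive an identity among three snapshots. Under a convexity condition met by standard scaling functions, imposing it at two points fixes $\beta$ and the time origin uniquely, whereas two snapshots never suffice. If the data have relative error $\epsilon$ and the length scale grows by about $e^{\delta}$ between snapshots, an explicit estimator finds $1/\beta$ with error $O(\epsilon/\delta^2)$. This order is optimal, even for a perfectly calibrated instrument.

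---

Isolated quantum systems far from equilibrium often pass through a self-similar stage, attributed to a nearby NTFP [1]. Cold atoms have made this stage observable [2–4], and assigning an experiment to a universality class depends on measuring its exponents reliably.

The usual method is to optimize a data collapse [2–4]. Madeira et al. [5] replaced it with a differential equation, from which the exponents follow locally; see Ref. [6] for a recent review. Time-dependent exponents can be obtained from moments [7], and similarity variables can be learned from data [8, 9]. Heller, Mazeliauskas and Preis [10] and Gazo et al. [11] showed that time must be counted from a non-universal origin $t_*$, and that ignoring it can change the fitted exponents greatly.

All these methods assume that the analyzed distribution scales. A recorded distribution generally does not, because the resolution introduces a fixed momentum. In Ref. [11] the resolution limits the observable growth of the condensate peak. Martirosyan et al. [12] correct the coherence length by assuming that widths add in quadrature, with a separately calibrated resolution.

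In this work we show that neither a model nor a calibration of the instrument is needed. We determine when the exponent can be recovered, how many snapshots are required, and how precise the answer can be. The results are analytical, and no data are analyzed.

## NTFPs and scaling in recorded data

Near an NTFP, the momentum distribution takes the form

$$
n(k,t)=A(t)\,F[k\ell(t)],\qquad A\propto|t-t_*|^{\alpha},\qquad \ell\propto|t-t_*|^{\beta}. \tag{1}
$$

We take $\beta\neq0$ and let $t_*$ lie before or after the observation interval. For $t_*=0$, Eq. (1) solves the equation of Ref. [5],

$$
t\,\partial_t n=\alpha n+\beta k\,\partial_k n. \tag{2}
$$

Blurring can bias Eq. (2) without any visible sign. Let $F$ be Gaussian with unit variance, let $\alpha=d\beta$ in $d$ dimensions, and convolve $n$ with a Gaussian of width $\sigma$. The result is Gaussian with variance $\ell^{-2}+\sigma^2$. At each instant it satisfies Eq. (2) with

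$$
\beta_{\rm app}=\frac{t}{t-t_*}\,\frac{\beta}{1+\sigma^2\ell^2},\qquad \alpha_{\rm app}=d\beta_{\rm app}.
$$

The profiles keep their shape and the conservation law is satisfied, yet the exponents are wrong.

We therefore start from a recorded signal

$$
M(r,t)=c(t)\,R(r)\,\Phi[r/\ell(t)], \tag{3}
$$

where the amplitude $c>0$, the response $R$ and the scaling function $\Phi$ are all unknown. Equation (3) covers two situations:

- For a distribution convolved with a point-spread function, $M$ is the Fourier transform of the image along a fixed direction, and $\Phi$ is the transform of $F$.
- For a spectrum multiplied by a momentum-dependent efficiency, $M$ is the spectrum at $k=1/r$, and $\Phi(v)=F(1/v)$.

We require Eq. (3) only in a window of $r$ where $M\neq0$. With $x=\ln r$, $\lambda=\ln\ell$, $u=\ln|M|$, $g=\ln|R|$ and $f(x)=\ln|\Phi(e^x)|$, it gives

$$
u(x,t)=\ln c(t)+g(x)+f[x-\lambda(t)]. \tag{4}
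$$

The *probed range* is the interval spanned by $x-\lambda$.

## Differential equation

The first two terms of Eq. (4) disappear from

$$
w=\partial_x\partial_t u=r\,\partial_r\partial_t\ln|M|.
$$

This quantity obeys a closed equation.

**Theorem 1.** *Let $u$ be $C^3$ on an open rectangle in $(x,t)$, and let $\lambda$ be $C^2$ with $\dot\lambda\neq0$.*

*(a) Equation (4) holds for some $c$, $g$ and $f\in C^3$ if and only if*

$$
\partial_t(w/\dot\lambda)+\partial_x w=0. \tag{5}
$$

*For $\ell\propto|t-t_*|^\beta$, this reads*

$$
\boxed{(t-t_*)\,\partial_t w=-w-\beta\,r\,\partial_r w.} \tag{6}
$$

*(b) Data satisfying Eq. (6) determine $\beta$ uniquely, with $t_*$ unknown, if and only if $\partial_xw\not\equiv0$. The only exceptions are profiles that are a power law or a log-normal on the whole probed range.*

*(c) With no growth law assumed, the data determine $\dot\lambda(t)$ at every time at which $w$ is not of the form $Cr^q$.*

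*Proof.* (a) Equation (4) gives $w/\dot\lambda=-f''(x-\lambda)$, which satisfies Eq. (5). Conversely, Eq. (5) says that $w/\dot\lambda$ is constant along the curves $x-\lambda(t)=\text{const}$. Each curve meets the rectangle in a connected set because $\lambda$ is monotonic. Hence $w/\dot\lambda=-f''(x-\lambda)$ for some $f\in C^3$. The mixed derivative of $u-f(x-\lambda)$ then vanishes, which is Eq. (4).

(b) Suppose Eq. (6) holds for $(\beta,t_*)$ and $(\beta',t_*')$ with $\beta\neq\beta'$. Subtraction gives

$$(t_*'-t_*)\,\partial_tw+(\beta-\beta')\,\partial_xw=0.$$

If $t_*'=t_*$, then $\partial_xw\equiv0$. Otherwise $w$ depends only on $x-\nu t$, where $\nu=(\beta-\beta')/(t_*'-t_*)\neq0$, and Eq. (6) becomes

$$w=[\nu(t-t_*)-\beta]\,\partial_xw.$$

Along a line of constant $x-\nu t$, both $w$ and $\partial_xw$ are constant while the bracket varies. Again $\partial_xw\equiv0$. Conversely, if $\partial_xw\equiv0$, Eq. (6) does not involve $\beta$, so by (a) every $\beta\neq0$ fits. This case is $f'''\equiv0$.

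(c) Write Eq. (5) as $\partial_tw=(\ddot\lambda/\dot\lambda)\,w-\dot\lambda\,\partial_xw$. By assumption, $w$ and $\partial_xw$ are linearly independent functions of $x$. There are therefore two points, labeled 1 and 2, at which the equations can be solved:

$$
\frac{\dot\ell}{\ell}=\frac{w_2\,\partial_tw_1-w_1\,\partial_tw_2}{w_1\,\partial_xw_2-w_2\,\partial_xw_1}.\qquad\square \tag{7}
$$

In the variable $k=1/r$, Eq. (6) has the form of Eq. (2) with the amplitude exponent fixed at $-1$. The equation of Ref. [5] thus survives any stationary instrument if it is applied to $w$. Because Eq. (7) assumes no growth law, it also covers prescaling and logarithmic corrections.

Once $\ell$ is known, $w$ fixes $f''$. Apart from constant factors, the only remaining freedom in the moduli is

$$
\Phi(v)\to v^p\Phi(v),\qquad R(r)\to r^{-p}R(r),\qquad c\to\ell^pc. \tag{8}
$$

For a stable gain, $c\propto A\ell^{-d}$ in the convolution case and $c\propto A$ in the multiplicative case. Equation (8) then shifts $\alpha$ by $p\beta$, so a finite window alone cannot fix $\alpha$. A conservation law resolves this ambiguity. So does a plateau where $\Phi$ is known to tend to a nonzero constant, since there $M(r,t)/M(r,t_0)\to c(t)/c(t_0)$.

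## Instrument response in experiments with cold atoms

Equation (3) accounts for several effects at once. Suppose that, for separations in the window, the one-body density matrix has the coarsening form [13] with a stationary envelope $\chi$:

$$
G_1(\mathbf X,\mathbf X')=\chi(\mathbf X)\chi^*(\mathbf X')\,c(t)\,\Phi(|\mathbf X-\mathbf X'|/\ell).
$$

Ballistic flight for a time $T$ maps the position operator to $\hat{\mathbf X}+\hbar T\hat{\mathbf k}/m$. The Fourier component of the expanded density at wave vector $\mathbf q$ is therefore

$$
\int d\mathbf X\,e^{-i\mathbf q\cdot\mathbf X}\,G_1(\mathbf X-\mathbf r/2,\mathbf X+\mathbf r/2),\qquad \mathbf r=\hbar T\mathbf q/m.
$$

Linear imaging multiplies this by a transfer function $\mathcal T(\mathbf q)$. The result is Eq. (3) with

$$
R=\mathcal T(\mathbf q)\int d\mathbf X\,e^{-i\mathbf q\cdot\mathbf X}\,\chi(\mathbf X-\mathbf r/2)\,\chi^*(\mathbf X+\mathbf r/2).
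$$

Optical blur, the finite flight time and the broadening from the cloud's envelope are all contained in $R$. Line-of-sight integration only restricts $\mathbf q$ to the image plane, so no inverse Abel transform is needed.

Experiments, however, provide a few noisy snapshots, and Eq. (6) contains third derivatives. We now remove the derivatives.

## Results

Let $M_j(r)=M(r,t_j)$ and $\ell_j=\ell(t_j)$ for $j=1,2,3$. Whenever all arguments lie in the window,

$$
\boxed{M_1\!\Big(\frac{\rho}{\ell_2}\Big)M_2\!\Big(\frac{\rho}{\ell_3}\Big)M_3\!\Big(\frac{\rho}{\ell_1}\Big)=M_1\!\Big(\frac{\rho}{\ell_3}\Big)M_2\!\Big(\frac{\rho}{\ell_1}\Big)M_3\!\Big(\frac{\rho}{\ell_2}\Big).} \tag{9}
$$

Indeed, by Eq. (3) both sides equal $\prod_jc(t_j)R(\rho/\ell_j)\prod_{i<j}\Phi[\rho/(\ell_i\ell_j)]$. This *closure relation* involves only the data and the lengths. The next theorem shows that wrong lengths cannot satisfy it. Its proof, and that of Theorem 3, is in Materials and Methods.

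**Theorem 2.** *Let three snapshots obey Eq. (3) with distinct $\ell_j$ and $f\in C^2$. Let trial lengths $\ell_j'$, not all equal, satisfy Eq. (9) in modulus. Then $\ell_1':\ell_2':\ell_3'=\ell_1:\ell_2:\ell_3$ under either of these conditions:*

*(i) The relation holds at two values of $\rho$, and on the probed range $f''\neq0$ and $\ln|f''|$ is strictly concave or strictly convex.*

*(ii) The relation holds on an interval of $\rho$, the function $\Phi$ is real-analytic for $v>0$, and $\ln\Phi=C_1v^p+C_2v^q+o(v^q)$ as $v\to0$, with $0<p<q$ and $C_1C_2\neq0$.*

*In contrast, two snapshots in a finite window are compatible with every ratio $\ell_2/\ell_1\neq1$.*

Some condition on the profile is necessary. Call it *exceptional* if $f''=Ce^{qx}$; Gaussian and exponential $\Phi$ are examples. For $q\neq0$, adding one constant to all $\ell_j^{-q}$ can be absorbed into $R$ and $c$. For $q=2$ this is the addition of widths in quadrature. For $q=0$, all $\lambda_j$ can be multiplied by a common factor.

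There is no other local obstruction. Every non-exceptional $f\in C^4$ has an interval on which $f''\ne0$ and $(\ln|f''|)''\neq0$. Otherwise $f''$ would be an exponential wherever it is nonzero, and since an exponential cannot reach zero, $f$ would be exceptional. Condition (i) thus holds in a suitable window for sufficiently close snapshots.

Table 1 treats the commonly used form $F=1/(1+k^\kappa)$, for which Ref. [14] predicts $\kappa=d+1$.

**Table 1. Uniqueness for $F=1/(1+k^\kappa)$.** Theorem 1(b) applies in every row.

| Measurement | Profile | Three snapshots |
|---|---|---|
| Unknown efficiency | any $\kappa>0$ | unique by (i) |
| Unknown blur | $d=3$, $\kappa=4$ | unique by (i), below the first zero of $\Phi$ |
| Unknown blur | $d=2$, $\kappa=3$, as in Ref. [11] | unique by (ii) |
| Unknown blur | $d=1$, $\kappa=2$ | exceptional |

The exponent follows from the length ratios. Label the snapshots by increasing $\ell$, and set

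$$a=\ln(\ell_2/\ell_1),\qquad b=\ln(\ell_3/\ell_2),\qquad z=1/\beta.$$

Since $\ell^z$ is linear in $t$ [10, 11],

$$
Q(z;a,b)\equiv\frac{e^{zb}-1}{1-e^{-za}}=\frac{t_3-t_2}{t_2-t_1}. \tag{10}
$$

The function $Q$ increases strictly from 0 to $\infty$ with $z$, so Eq. (10) has exactly one root. The origin $t_*$ is where $\ell^z$ extrapolates to zero, and the limiting case $z=0$ describes exponential growth.

We next allow for errors. Choose units with $\ell_2=1$, and write $u_j=\ln|M_j|$, $h_-=u_1-u_2$ and $h_+=u_2-u_3$. For trial values $(a',b')$, the logarithmic mismatch of Eq. (9) is

$$
H(x)=\big[h_-(x)-h_-(x-b')\big]-\big[h_+(x+a')-h_+(x)\big]. \tag{11}
$$

Suppose that $\delta\le a,b\le2\delta$ with $\delta\le1$. Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ denote averages over the bands $[x_0,x_0+L]$ and $[x_0+2L,x_0+3L]$. The estimator has two steps:

1. Compute $H$ from the measured data, and choose $(\hat a,\hat b)\in[\delta,2\delta]^2$ to minimize $\max_i|\langle H\rangle_i|$.
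2. Insert $(\hat a,\hat b)$ in Eq. (10) and solve for $\hat z$.

**Theorem 3.** *Let each measured $u_j$ differ from Eq. (4) by at most $\epsilon$ on $J=[x_0-2\delta,\,x_0+3L+2\delta]$. Suppose that on $J+[-2\delta,2\delta]$ the function $f$ is $C^4$ and satisfies*

$$0<\phi_-\le|f''|\le\phi_+,\qquad |(\ln|f''|)''|\ge\gamma>0.$$

*(a) With $\theta=\gamma L\delta\phi_-/(4\phi_+)$,*

$$
|\hat a-a|+|\hat b-b|\le\frac{32\,\epsilon}{L\phi_-\tanh\theta},\qquad |\hat z-z|\le C\,\frac{\epsilon}{\delta^2}. \tag{12}
$$

*The constant $C$ depends only on $L$, $\gamma$, $\phi_\pm$ and $|z|$.*

*(b) Suppose this class contains a profile with $|f''|\ge2\phi_-$. For small enough $\epsilon/\delta^2$, every estimator of $z$ has worst-case error at least $C'\epsilon/\delta^2$, with $C'>0$ independent of $\epsilon$ and $\delta$. This holds if $t_*$ is known and $R$ and $\Phi$ are not. It also holds if $R$, $\Phi$ and $c$ are known and $t_*$ is not.*

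Since $t_*$ is unknown in practice, calibrating the instrument can improve the worst-case precision by at most a constant factor.

The error $\epsilon$ may include corrections to scaling, drifts and backgrounds. Its statistical part decreases as $N^{-1/2}$ for $N$ images per snapshot (Materials and Methods). Under Eq. (3), $\hat z$ therefore converges at the rate of an ordinary parametric fit, although two entire functions are unknown.

## Discussion and Conclusions

Equation (6) extends the equivalence of Ref. [5] to data with an unknown response, gain and time origin. Its determination of $\beta$ needs neither a value of $\alpha$ nor a momentum at which the curves cross. Compared with Refs. [10–12], the new element is that the instrument is eliminated exactly, with guarantees of uniqueness and optimal precision.

Several ingredients have precedents in other fields. Instrument-free combinations of measurements go back to closure phases in interferometry [15], and Eq. (11) resembles the cross-relation of blind channel identification [16]. In logarithmic variables, Eq. (4) is the problem of separating a fixed detector pattern from shifted images, for which algorithms exist with known [17] and unknown [18, 19] shifts. The freedom in Eq. (8) is the linear ambiguity of age-period-cohort models [20]. Delbracio et al. [21] recover a point-spread function from two photographs once their relative zoom has been found by registration. Our uniqueness proof uses the sign-change argument of total positivity [22]. To our knowledge, these works contain neither Eq. (6) nor the uniqueness and precision statements of Theorems 1–3.

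The method has limits. The response must be linear and stationary, so a breathing cloud, interactions during flight, a position-dependent $\ell$ and detector saturation all contribute to $\epsilon$. The response also affects the noise, because $\epsilon$ is a relative error and grows where $|R|$ is small. The constants in Eq. (12) are not optimized, and they diverge as the profile approaches the exceptional family.

Within these limits, the method can be applied to existing images. Two values of $\rho$ fix the lengths, so every further value tests the scaling hypothesis with no adjustable parameter. A fourth snapshot tests the power law in time.

## Materials and Methods

### The closure kernel

Equation (9) is unchanged by relabeling the snapshots, and a common factor in the trial lengths can be absorbed into $\rho$. We may therefore take $(\lambda_1,\lambda_2,\lambda_3)=(-a,0,b)$ with $a,b>0$, and trial values $(-a',0,b')$ with $a'$ and $b'$ of any sign.

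Up to constants, $h_-=f(x+a)-f(x)$ and $h_+=f(x)-f(x-b)$. Equation (11) becomes

$$
H(x)=\left[\int_0^a\!ds\int_0^{b'}\!ds'-\int_0^{a'}\!ds\int_0^b\!ds'\right]f''(x+s-s')\equiv\int K(y)\,f''(x+y)\,dy, \tag{13}
$$

where $K$ is the signed density of $y=s-s'$.

**Lemma.** *If $(a',b')$ is neither $(a,b)$ nor $(0,0)$, then $K\not\equiv0$ and $K$ changes sign at most once.*

*Proof.* There are four cases.

1. Let $a',b'\ge0$ and $(a'-a)(b'-b)\le0$. One rectangle in Eq. (13) contains the other and has larger area, so $K$ has one sign.

2. Let $a',b'\ge0$ and $(a'-a)(b'-b)>0$. Write $a_0=\min(a,a')$ and $a_1=\max(a,a')$, and define $b_0,b_1$ likewise. Canceling the overlap leaves
$$\mathcal U=[0,a_0]\times[b_0,b_1],\qquad \mathcal V=[a_0,a_1]\times[0,b_0],$$
with opposite signs. At least one has positive area. With $y_0=a_0-b_0$, we have $y\le y_0$ on $\mathcal U$ and $y\ge y_0$ on $\mathcal V$.

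3. Let exactly one of $a',b'$ be negative. One term is nonzero, and the other has the same sign or vanishes.

4. Let both be negative. The two terms have opposite signs and are supported on $y\ge0$ and $y\le0$. $\square$

### Proof of Theorem 2

Assume the trial ratios are wrong, so that the lemma applies.

(i) Let $\phi=|f''|$. If $K$ has one sign, $H$ has no zero. Otherwise let $y_0$ be the point where it changes sign, and suppose $H(x_1)=H(x_2)=0$ with $x_1<x_2$. The ratio $\omega(y)=\phi(x_2+y)/\phi(x_1+y)$ is strictly monotonic, because $\ln\phi$ is strictly concave or convex. The two zeros imply

$$
\int K(y)\,\phi(x_1+y)\,[\omega(y)-\omega(y_0)]\,dy=0. \tag{14}
$$

The integrand has one sign and is nonzero on a set of positive measure, a contradiction.

(ii) The factors $c$ and $R$ cancel from Eq. (9) for any trial lengths. The squares of the remaining products are analytic in $\rho$, so their equality extends to all $\rho>0$. Hence $H$, expressed through $f$, vanishes for all sufficiently negative $x$.

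Put $\hat K(p)=\int Ke^{py}dy$. Since $H$ is a finite signed sum of translates of $f$,

$$H=C_1p^2\hat K(p)\,e^{px}+C_2q^2\hat K(q)\,e^{qx}+o(e^{qx}),\qquad x\to-\infty.$$

Thus $\hat K(p)=\hat K(q)=0$. This is impossible if $K$ has one sign. Otherwise it gives the contradiction in Eq. (14), with weight $e^{py}$ and $\omega=e^{(q-p)y}$.

For two snapshots, pick any $b'\neq0$. The equation $f(x)-f(x-b')=u_1(x)-u_2(x)$ can be solved by choosing $f$ on one interval of length $|b'|$, compatibly at its ends, and extending it step by step. Setting $g=u_1-f$ reproduces both snapshots. $\square$

The two-snapshot ambiguity also occurs with a physical blur. For any $\Phi$, the response $R(r)=\Phi(r/\sqrt{\ell_1\ell_2})$ gives $M_2(r)\propto M_1(r\sqrt{\ell_1/\ell_2})$. The snapshots then collapse perfectly with half the true exponent.

### Determining the exponent and its error

We prove Theorem 3(a). Here $H$ is computed from error-free data, $a',b'\in[\delta,2\delta]$, and $D=|a'-a|+|b'-b|$.

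*Step 1: wrong lengths produce a mismatch.* We show that

$$
\max_i|\langle H\rangle_i|\ge\phi_-\,\delta\,D\tanh\theta. \tag{15}
$$

In case 1 of the lemma, $|H|\ge\phi_-|a'b-ab'|\ge\phi_-\delta D$ and $H$ has a fixed sign, which suffices.

In case 2, let $U(x)$ and $V(x)$ be the integrals of $\phi(x+y)$ over $\mathcal U$ and $\mathcal V$. Then $H=\pm(V-U)$ and $U+V\ge\phi_-\delta D$. The derivative of $\ln(V/U)$ is the difference between the $\phi$-weighted means of $(\ln\phi)'(x+y)$ on the two rectangles.

These rectangles lie on opposite sides of $y_0$. The unweighted mean of $|y-y_0|$ is at least $\delta/2$ on each, and weighting reduces it at most by the factor $\phi_-/\phi_+$. Since $(\ln\phi)''$ has a fixed sign and modulus at least $\gamma$,

$$\left|\frac{d}{dx}\ln\frac VU\right|\ge\frac{\gamma\,\delta\,\phi_-}{\phi_+}.$$

The ratio $\langle V\rangle_i/\langle U\rangle_i$ equals $V/U$ at some point of band $i$. The bands are a distance $L$ apart, so the logarithms of the two ratios differ by at least $4\theta$. One of them has modulus at least $2\theta$. For that band, $|\langle V-U\rangle_i|\ge\langle V+U\rangle_i\tanh\theta$, which proves Eq. (15).

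*Step 2: effect of the errors.* The error in $h_\pm$ is at most $2\epsilon$. In a band integral of $h_-(x)-h_-(x-b')$, only two end intervals of length $b'$ survive. The same holds for $h_+$ with length $a'$. The error in $\langle H\rangle_i$ is therefore at most

$$4\epsilon(a'+b')/L\le16\epsilon\delta/L.$$

The true pair has $H=0$, so the minimized measured mismatch is at most $16\epsilon\delta/L$. At $(a',b')=(\hat a,\hat b)$ it follows that

$$
|\langle H\rangle_i|\le32\epsilon\delta/L. \tag{16}
$$

Equations (15) and (16) give the first bound in Eq. (12). Concavity gives $\tanh\theta\ge\delta\tanh(\theta/\delta)$ for $\delta\le1$, so $D=O(\epsilon/\delta)$.

*Step 3: the exponent.* Write $Q=\int_0^be^{zs'}ds'\big/\int_0^ae^{-zs}ds$. Then $\partial_z\ln Q$ is the sum of the weighted means of $s'$ and $s$. One of the two weights is nondecreasing, so

$$
\tfrac12\min(a,b)\le\partial_z\ln Q\le a+b. \tag{17}
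$$

This also proves the monotonicity used in Eq. (10).

Let $I_1$ and $I_2$ be the integrals of $e^{-zy}$ over the two rectangles of Eq. (13), at $(a',b')=(\hat a,\hat b)$. They satisfy

$$\frac{I_1}{I_2}=\frac{Q(z;\hat a,\hat b)}{Q(z;a,b)},\qquad I_1-I_2=\int Ke^{-zy}dy,\qquad I_{1,2}\ge\delta^2e^{-2|z|\delta}.$$

Since $Q(\hat z;\hat a,\hat b)=Q(z;a,b)$, Eq. (17) gives

$$
|\hat z-z|\le\frac2\delta\left|\ln\frac{I_1}{I_2}\right|\le\frac{2e^{2|z|\delta}}{\delta^3}\,|I_1-I_2|. \tag{18}
$$

Put $\bar\phi(y)=\langle\phi(\cdot+y)\rangle_1$, so that $\int K\bar\phi\,dy=\pm\langle H\rangle_1$. We have $\int|K|\,dy\le2\delta D$, and $|y|\le2\delta$ on the support of $K$. On that support,

$$\left|\frac{\bar\phi(y)}{\bar\phi(0)}-1\right|\le\frac{2\delta\phi_+}{L\phi_-},\qquad |e^{-zy}-1|\le2\delta|z|e^{2|z|\delta}.$$

Comparing $e^{-zy}$ with $\bar\phi(y)/\bar\phi(0)$ and using Eq. (16),

$$
|I_1-I_2|\le\frac{32\epsilon\delta}{L\phi_-}+4\delta^2D\left(|z|e^{2|z|\delta}+\frac{\phi_+}{L\phi_-}\right).
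$$

Both terms are $O(\epsilon\delta)$, and Eq. (18) completes the proof. $\square$

### Optimality

For Theorem 3(b) we use the standard two-point argument. If two models give data within $2\epsilon$ of each other, the midpoint of the data is within $\epsilon$ of both. Any estimator then errs on one model by at least half the difference in $z$. We start from a model with $a=b=\delta$, $z\neq0$ and $|f''|\ge2\phi_-$.

*Known time origin.* Put $\eta=4\epsilon/(\phi_+\delta^2)\le1$, and define

$$\tilde\lambda_j=(1+\eta)\lambda_j,\qquad \tilde f=\frac{f}{1+\eta},\qquad \tilde g=g+\frac{\eta f}{1+\eta}.$$

This model lies in the class, has the same $t_*$, and has $\tilde z=z/(1+\eta)$. The difference $\tilde u_j-u_j$ is the error of linearly interpolating $f$ at $x-\lambda_j$ from the nodes $x$ and $x-(1+\eta)\lambda_j$. Its modulus is at most $\eta\phi_+\delta^2/2=2\epsilon$. The worst-case error is therefore at least

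$$\frac{|z|\eta}{2(1+\eta)}\ge\frac{|z|\,\epsilon}{\phi_+\delta^2}.$$

Both models can be physical. Every positive power of $\Phi=1/(1+v^2)$ is a mixture of Gaussians, so for this profile the construction preserves the positivity of the distribution and of the point-spread function.

*Known instrument.* Keep $R$, $\Phi$, $c$ and the times fixed, and increase $b$ by $\epsilon'=2\epsilon/\sup|f'|\le\delta$. The data change by at most $2\epsilon$. Along this change, $\partial_b\ln Q\ge e^{-2|z|\delta}/(2\delta)$, while $\partial_z\ln Q\le3\delta$ by Eq. (17). Equation (10) then forces

$$|\tilde z-z|\ge\frac{\epsilon'e^{-2|z|\delta}}{6\delta^2}.\qquad\square$$

### Sampling error

Let each snapshot be the average of $N$ independent, identically distributed images supported in $|\mathbf k|\le k_{\max}$. Choose units in which each image has total absolute weight at most 1. The error $E(r)$ of the averaged transform satisfies $\mathbb E|E|^2\le1/N$ and $\mathbb E|E'|^2\le k_{\max}^2/N$.

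On an $r$-window of length $W$,

$$\sup|E|^2\le\frac1W\int|E|^2dr+2\int|E||E'|\,dr,$$

so $\mathbb E\sup|E|^2\le(1+2Wk_{\max})/N$. Let $M_{\min}$ be the smallest $|M_j|$ in the window. By Markov's inequality, with probability at least $1-P$ all three logarithms have error at most

$$\epsilon=\frac{2}{M_{\min}}\sqrt{\frac{3(1+2Wk_{\max})}{PN}},$$

provided this value does not exceed 1.

### Scaling functions in Table 1

*Unknown efficiency.* Here $|f''|=(\kappa/2)^2\,\mathrm{sech}^2(\kappa x/2)$, whose logarithm is strictly concave.

*Blur, $d=3$, $\kappa=4$.* The transform is $\Phi=e^{-\zeta}\sin\zeta/\zeta$, with $\zeta=v/\sqrt2$. For $\zeta<\pi$, the product formula for the sine shows that $-\ln\Phi$ is a power series with nonnegative coefficients. Hence $-f''$ is a positive combination of distinct exponentials of $x$. By the Cauchy–Schwarz inequality, its logarithm is strictly convex.

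*Blur, $d=2$, $\kappa=3$.* Let $I=\int_0^\infty k\,dk/(1+k^3)=\int_0^\infty dk/(1+k^3)=2\pi/(3\sqrt3)$. Then

$$I\,\Phi(v)=\int_0^\infty\frac{J_0(kv)\,k\,dk}{1+k^3}=v\int_0^\infty\frac{J_0(s)\,s\,ds}{v^3+s^3},$$

and the last form is analytic for $|\arg v|<\pi/3$. Now use $k/(1+k^3)=k^{-2}-k^{-2}/(1+k^3)$ and $\int_0^\infty[1-J_0(s)]s^{-2}ds=1$. Dominated convergence gives $\Phi=1-v/I+v^2/4+o(v^2)$, so

$$\ln\Phi=-\frac vI+\left(\frac14-\frac{27}{8\pi^2}\right)v^2+o(v^2).$$

Both coefficients are nonzero.

*Blur, $d=1$, $\kappa=2$.* Here $\Phi=e^{-v}$ and $f''=-e^x$.

### Data Availability

No data were generated or analyzed.
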